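\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\AD}{A_{\rm Dir}}
\newcommand{\AN}{A_{\rm Neu}}
\newcommand{\Ai}{A_{\rm iso}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\title{Self-consistent embedded corrector problems:\\
existence, uniqueness and sharp convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

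\begin{document}
\maketitle

\begin{abstract}
In an embedded corrector problem, a sample of a heterogeneous material is placed in an infinite homogeneous medium. Ehrlacher, Legoll, Stamm and Xiang used this problem to define four approximations of the homogenized elasticity tensor. They proved convergence without a rate, and left open whether the fourth, self-consistent, approximation exists. We prove that it exists and is unique for every uniformly elliptic anisotropic material, every Lipschitz sample and every dimension $d\ge2$. It is the fixed point of an explicit global contraction. For spherical samples we prove that the other three approximations are also uniquely defined. For samples of radius $R$, all four have error $O(1/R)$ in periodic media, and in short-range random media when $d\geq3$. For none of the four can this order be improved in general. The existence, uniqueness and error bounds also hold for conductivity.
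\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $d\ge2$, let $\cS$ be the space of symmetric $d\times d$ matrices, and let $e(v)=\frac12(\nabla v+\nabla v^T)$. A \emph{tensor} is a symmetric linear map on $\cS$. Tensors are ordered as quadratic forms, $|A|$ is the operator norm, and $\one$ is the identity tensor. Let $\cP$ be the cone of positive definite tensors. Fix $0<\alpha<\beta$ and put $\cM=\{A:\alpha\one\le A\le\beta\one\}$.

Let $D\subset\R^d$ be a bounded Lipschitz domain and let $\A\in L^\infty(D,\cM)$. The mean of $f$ over $D$ is written $\av f$ or $\bar f$. The space
\[
\cH=\{e(v): v\in L^2_{\rm loc}(\R^d)^d,\ \nabla v\in L^2(\R^d)^{d\times d}\}
\]
is closed in $L^2(\R^d,\cS)$ by Korn's inequality \cite[Lemma~3.5]{ELSX}. For $A\in\cP$, $\sigma\in\cS$ and $h\in\cH$ set
\begin{gather*}
W(f)=\av{f\cdot\A f},\qquad O_A(h)=\frac1{|D|}\int_{\R^d\setminus D}h\cdot Ah,\\
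J_\sigma(A,h)=W(\sigma+h)+O_A(h)-2A\sigma\cdot\bar h .
\end{gather*}
The unique minimizer $h^A_\sigma\in\cH$ of $J_\sigma(A,\cdot)$ is the strain of the \emph{embedded corrector}. It solves $\dv[(1_D\A+1_{\R^d\setminus D}A)(\sigma+h_\sigma^A)]=0$. Define a tensor $G(A)$ and a number $\cE(A)$ by
\[
\sigma\cdot G(A)\sigma=\min_{h\in\cH}J_\sigma(A,h),\qquad
\cE(A)=\sum_{i\le j}\sigma^{ij}\cdot G(A)\sigma^{ij},
\]
where $\sigma^{ij}=\frac12(e_i\otimes e_j+e_j\otimes e_i)$. The four approximations of \cite{ELSX}, where $D$ is the unit ball $B$, are
\[
A_1\in\operatorname*{argmax}_{\cM}\cE,\qquad
A_2\sigma=\av{\A(\sigma+h_\sigma^{A_1})},\qquad
A_3=G(A_1),\qquad
A_4=G(A_4).
\]
We regard $A_2$ simply as a linear map on $\cS$. The last relation is the \emph{self-consistent equation}.

We also use the classical Dirichlet and Neumann apparent tensors \cite{Huet,BP}:
\[
\xi\cdot\AD\xi=\min_{v\in H^1_0(D)^d}W(\xi+e(v)),\qquad
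\xi\cdot\AN\xi=\min_{v\in H^1(D)^d,\ \av{e(v)}=0}W(\xi+e(v)).
\]

\subsection{Previous results}

Embedded corrector problems were introduced for conductivity in \cite{CELS,CELSX1,CELSX2} and extended to elasticity in \cite{ELSX}. To our knowledge, the best results on $A_1,\dots,A_4$ are the following.
\begin{itemize}
\item If a sequence of fields G-converges to a constant tensor $A^\star$, then $A_1,A_2,A_3$ converge to $A^\star$. So does $A_4$, \emph{provided that it exists} \cite[Proposition~4.1]{ELSX}. No rate is given.
\item The existence of $A_4$ is stated as an open question in \cite[Section~6.2]{ELSX}. It was also left open for conductivity \cite{CELSX1,CELSX2}.
\item For $d=3$ and isotropic fields with an isotropic limit, a weaker system of two scalar equations has a solution, which converges to $A^\star$ \cite[Proposition~6.6]{ELSX}. This needs a strict concavity hypothesis \cite[Assumption~6.4]{ELSX}, verified there only for fields close to a constant. For conductivity, the analogous single scalar equation is solved in \cite[Proposition~3.7]{CELSX1}.
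\item For conductivity with $d\le3$, $\cE$ is strictly concave \cite[Lemma~3.3]{CELSX1}. For elasticity it is known to be concave \cite[Lemma~3.9]{ELSX}.
\end{itemize}

There is related work in mechanics. The equation $G(A)=A$ is of the type used in Bornert's pattern-based self-consistent scheme \cite{Bornert}. That scheme extends the coherent potential approximation, whose realizability was studied by Milton \cite{Milton} and Avellaneda \cite{Avellaneda}. Brisard, Sab and Dormieux \cite{BSD} embed a sample in a fixed reference medium and constrain its mean strain. They obtain an apparent stiffness that interpolates between $\AN$ and $\AD$. For a ball, our map $F$ below reduces to such a constrained problem. D\"ull, Hilder and Schneider \cite{DHS} prove convergence of a related ``embedded cell'' iteration for plane isotropic materials with constant shear modulus and slightly varying first Lam\'e parameter.

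\subsection{New results}

The map $G$ is neither order preserving nor positivity preserving in general. The main idea is to replace it by a map that has both properties and the same fixed points. Define
\begin{equation}\label{eq:F}
I_\xi(A,h)=W(\xi+h-\bar h)+O_A(h)+\bar h\cdot A\bar h,\qquad
\xi\cdot F(A)\xi=\min_{h\in\cH}I_\xi(A,h).
\end{equation}
Let $q$ be the smallest number such that $\AN\ge(1-q)\AD$. Thompson's metric \cite{Thompson} on $\cP$ is
\[
d_T(A,A')=\min\{s\ge0: e^{-s}A\le A'\le e^sA\}.
\]
It is complete, and directly from the definition,
\begin{equation}\label{eq:equiv}
\beta^{-1}|A-A'|\le d_T(A,A')\le\alpha^{-1}|A-A'|\qquad(A,A'\in\cM).
\end{equation}

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Let $D$ be any bounded Lipschitz domain and let $\A\in L^\infty(D,\cM)$.
\begin{enumerate}
\item[(a)] The equation $G(A)=A$ has exactly one solution $A_4\in\cP$. It satisfies $\AN\le A_4\le\AD$. In particular $A_4\in\cM$.
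\item[(b)] $A_4$ is the fixed point of $F$. For all $A,A'\in\cP$ we have $\AN\le F(A)\le\AD$ and
\[
d_T(F(A),F(A'))\le q\,d_T(A,A'),\qquad
0\le q\le\min\Big\{\Big(\frac{\beta-\alpha}{\beta+\alpha}\Big)^2,\ \frac{|\AD-\AN|}{\alpha}\Big\}.
\]
\item[(c)] $A_4$ is the greatest $A\in\cP$ with $G(A)\ge A$. It is a nondecreasing and concave function of $\A$.
\item[(d)] Along any sequence in $L^\infty(D,\cM)$ that G-converges to a constant $A^\star$, the tensors $\AN$, $A_4$ and $\AD$ converge to $A^\star$.
\end{enumerate}
\end{theorem}

The same idea removes the hypotheses of the isotropic existence result of \cite{ELSX} and adds uniqueness. An isotropic tensor is $A=a_1\Pi_1+a_2\Pi_2$, where $\Pi_1$ is the orthogonal projection onto $\R\,\Id$ and $\Pi_2=\one-\Pi_1$. In Lam\'e coefficients, $a_1=2\mu+d\lambda$ and $a_2=2\mu$. Put $\mathcal B_1=\{\Id/\sqrt d\}$ and $\mathcal B_2=\{\sqrt2\,\sigma^{ij}:i<j\}$. For $d=3$, the system of \cite[Proposition~6.6]{ELSX} is
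\begin{equation}\label{eq:iso}
a_i=\frac1{\#\mathcal B_i}\sum_{\sigma\in\mathcal B_i}\sigma\cdot G(a_1\Pi_1+a_2\Pi_2)\sigma,\qquad i=1,2.
\end{equation}

\begin{theorem}[The isotropic system]\label{thm:iso}
For every $D$ and $\A$ as in Theorem~\ref{thm:main}, system \eqref{eq:iso} has exactly one solution $\Ai=a_1\Pi_1+a_2\Pi_2$ in $\cP$. If $A^\pm\in\cP$ are isotropic, $A^-\le\AN$ and $\AD\le A^+$, then $A^-\le\Ai\le A^+$. In particular $\Ai\in\cM$.
\end{theorem}

\begin{theorem}[Spherical samples]\label{thm:ball}
Let $D$ be a ball and let $\A\in L^\infty(D,\cM)$.
\begin{enumerate}
\item[(a)] For every $A\in\cP$ the map $\sigma\mapsto\av{\sigma+h^A_\sigma}$ is invertible, and
$F(A)\av{\sigma+h^A_\sigma}=\av{\A(\sigma+h^A_\sigma)}$. Moreover $G(A)\le F(A)$.
\item[(b)] $\cE$ is strictly concave on $\cP$. Hence $A_1,A_2,A_3$ are uniquely defined.
\item[(c)] With $C=C(d,\alpha,\beta)$,
\[
|A_1-A_4|+|A_2-A_4|\le Cq,\qquad |A_3-A_4|\le Cq^2 .
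\]
\end{enumerate}
\end{theorem}

By (a), one step of the iteration $A\mapsto F(A)$ needs only the usual embedded correctors: the new tensor maps their mean strains to their mean stresses.

For any $A^\star\in\cM$, put $\varepsilon=\max\{|\AD-A^\star|,|\AN-A^\star|\}$. Then $q\le2\varepsilon/\alpha$, and the three theorems give
\begin{equation}\label{eq:transfer}
\begin{aligned}
|A_4-A^\star|&\le\varepsilon,\\
|A_i-A^\star|&\le C\varepsilon&&\text{for $i=1,2,3$, if $D$ is a ball},\\
|\Ai-A^\star|&\le(\beta/\alpha)\varepsilon&&\text{if $A^\star$ is isotropic}.
\end{aligned}
\end{equation}
For the last line, use \eqref{eq:equiv} and $A^\pm=e^{\pm\varepsilon/\alpha}A^\star$.

To state rates, let $\A:\R^d\to\cM$ be a deterministic or random field with homogenized tensor $A^\star\in\cM$. Let $D\subset B$. A superscript $R$ refers to the field $\A(R\,\cdot)$ on $D$ or, equivalently by scaling, to the field $\A$ on $RD$. An \emph{extended corrector} is a pair $(\phi_\xi,\Sigma_\xi)\in H^1_{\rm loc}$, linear in $\xi\in\cS$, such that
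\begin{equation}\label{eq:corr}
\A(\xi+e(\phi_\xi))-A^\star\xi=\dv\Sigma_\xi,\qquad (\Sigma_\xi)_{ijk}=-(\Sigma_\xi)_{ikj},
\end{equation}
where $(\dv\Sigma)_{ij}=\sum_k\partial_k\Sigma_{ijk}$. We assume that there are $p\ge1$, $K<\infty$ and numbers $m(R)\in[1,R]$ such that, for $R\ge1$, $|y|\le2R$ and $|\xi|=1$,
\begin{equation}\tag{H}\label{H}
\Big\|\int_{y+B}\Big(|\nabla\phi_\xi|^2+\frac{|\phi_\xi|^2+|\Sigma_\xi|^2}{m(R)^2}\Big)\Big\|_{L^p(\mathbb P)}\le K .
\end{equation}

Every measurable periodic field has a periodic extended corrector, so \eqref{H} holds with $m=1$. For random fields we use the corrector bounds of Gloria, Neukamm and Otto \cite[Theorem~2]{GNO}, which cover linear elasticity. They apply to stationary fields satisfying a multiscale logarithmic Sobolev inequality with weight $(1+\ell)^{-b-1}$. Examples are Lipschitz functions of a stationary Gaussian field with covariance $O((1+|x|)^{-b})$. For such fields \eqref{H} holds for every $p<\infty$, with
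\[
m(R)=\begin{cases}
1& b>2,\ d\ge3,\\
\log^{1/2}(eR)& b>2,\ d=2,\ \text{ or }\ b=2,\ d\ge3,\\
\log(eR)& b=d=2,\\
R^{1-b/2}&0<b<2.
\end{cases}
\]
Indeed, the cited theorem bounds $(\phi_\xi,\Sigma_\xi)$, normalized to have mean zero on $B$. The bound on $\nabla\phi_\xi$ then follows from Caccioppoli's inequality at the origin and stationarity. By \cite[Theorem~4]{GNO}, Poisson inclusions and Poisson--Voronoi tessellations also satisfy \eqref{H} with $m=1$ when $d\ge3$.

\begin{theorem}[Rates]\label{thm:rate}
Under \eqref{H} there is $C=C(d,\alpha,\beta,D,K)$ such that, for all $R\ge1$,
\[
\|A_4^R-A^\star\|_{L^p(\mathbb P)}+\|q^R\|_{L^p(\mathbb P)}\le C\,\frac{m(R)}R .
\]
The same error bound holds for $A_1^R,A_2^R,A_3^R$ if $D=B$, and for $\Ai^R$ if $A^\star$ is isotropic.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $D=B$. In each case below there is $c>0$ such that the lower bound holds for all large $R$.
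\begin{enumerate}
\item[(a)] Let $\A$ be stationary and ergodic, with continuous realizations. Suppose that, for some $\xi\in\cS$, the field $\A\xi$ is divergence free and not almost surely constant. Then
\[
\xi\cdot(A^\star-\EE A_i^R)\xi\ge c/R\qquad\text{for }i=3,4.
\]
\item[(b)] There is a smooth periodic field of isotropic tensors such that $A_4^R=A^\star$ for every $R$, while $|A_i^R-A^\star|\ge c/R$ for $i=1,2$.
\end{enumerate}
For each $i\in\{1,2,3,4\}$ there is a smooth periodic field with $\limsup_{R\to\infty}R\,|A_i^R-A^\star|>0$.
\end{theorem}

Part (a) applies to some fields with finite range of dependence. We do not claim that Theorem~\ref{thm:rate} is optimal when $m$ is unbounded.

\paragraph{Conductivity.} Replace $\cS$ by $\R^d$, $e(v)$ by the gradient of a scalar function, and $(\sigma^{ij})$ by the canonical basis. Theorems~\ref{thm:main}, \ref{thm:ball}, \ref{thm:rate} and \ref{thm:sharp}(a) then hold with the same proofs.

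\section{Existence and uniqueness}

\begin{lemma}\label{lem:change}
Let $Y$ be a finite-dimensional space, $\mathcal X$ a Hilbert space, $\ell:\mathcal X\to Y$ a bounded linear map, and $Q$ a continuous quadratic form on $Y\times\mathcal X$. Put $\widetilde Q(y,h)=Q(y-\ell h,h)$. Suppose that $Q(0,\cdot)$ and $\widetilde Q(0,\cdot)$ are coercive. Then
\[
\min_hQ(y,h)=0\ \text{ for all }y\quad\Longleftrightarrow\quad\min_h\widetilde Q(y,h)=0\ \text{ for all }y .
\]
\end{lemma}

\begin{proof}
The minimizer $h_y$ of $Q(y,\cdot)$ is linear in $y$, and $Q(y,h)=Q(y,h_y)+Q(0,h-h_y)$. So the left-hand statement holds if and only if $Q\ge0$ and the null space of $Q$ has dimension $\dim Y$. The same applies to $\widetilde Q$. These two conditions are equivalent, since $(y,h)\mapsto(y-\ell h,h)$ is a linear bijection.
\end{proof}

The next lemma is a form of Thompson's contraction principle \cite{Thompson}.

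\begin{lemma}\label{lem:contr}
Let $\mathcal C$ be $\cP$, or the set of isotropic tensors in $\cP$. Let $\Psi:\mathcal C\to\mathcal C$ be nondecreasing. Suppose that, for some $\theta\in[0,1)$,
\[
\Psi(tA)\le(1+\theta(t-1))\Psi(A)\qquad(A\in\mathcal C,\ t\ge1).
\]
Then $\Psi$ is $\theta$-Lipschitz for $d_T$. Hence it has a unique fixed point, which attracts every orbit.
\end{lemma}

\begin{proof}
Apply the hypothesis $n$ times with $t^{1/n}$ in place of $t$. Since $(1+\theta(t^{1/n}-1))^n\to t^\theta$, we get $\Psi(tA)\le t^\theta\Psi(A)$. Thus $A'\le e^sA$ with $s\geq0$ implies $\Psi(A')\le e^{\theta s}\Psi(A)$. Exchange $A$ and $A'$ to get the Lipschitz bound, and apply Banach's fixed point theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $F$ and $G$ have the same fixed points.}
Fix $A\in\cP$. The form $J_0(A,\cdot)$ is coercive on $\cH$. So is $I_0(A,\cdot)$, because
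\begin{equation}\label{eq:var}
\av{|h-\bar h|^2}+|\bar h|^2=\av{|h|^2}.
\end{equation}
In particular $F(A)$ is well defined. Completing the square gives
\begin{equation}\label{eq:key}
Q(\sigma,h):=J_\sigma(A,h)-\sigma\cdot A\sigma=I_\xi(A,h)-\xi\cdot A\xi,\qquad\text{where }\xi=\sigma+\bar h .
\end{equation}
Lemma~\ref{lem:change} with $\ell h=\bar h$ shows that $G(A)=A$ if and only if $F(A)=A$. Identity \eqref{eq:key} also shows that
\begin{equation}\label{eq:sub}
G(A)\ge A\iff Q\ge0\iff F(A)\ge A .
\end{equation}

\emph{Step 2: bounds.}
On $D$, the field $h-\bar h$ is a strain with mean zero. Hence
\begin{equation}\label{eq:int}
W(\xi+h-\bar h)\ge\xi\cdot\AN\xi\qquad(h\in\cH),
\end{equation}
and so $F(A)\ge\AN$. If $v\in H^1_0(D)^d$ is extended by zero, then $h=e(v)$ has $\bar h=0$ and $O_A(h)=0$. Hence $F(A)\le\AD$.

Taking $v=0$ gives $\AD\le\av\A$. Minimizing $W$ over all fields with mean $\xi$ gives $\AN\ge H:=\av{\A^{-1}}^{-1}$. Thus $\AN,\AD\in\cM$, and
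\[
0\le\AD-\AN\le\alpha^{-1}|\AD-\AN|\,\AD .
\]
This proves $0\le q\le|\AD-\AN|/\alpha$. The other bound on $q$ is Kantorovich's inequality. We have $t+\alpha\beta/t\le\alpha+\beta$ on $[\alpha,\beta]$, and $\alpha+\beta-\alpha\beta/t\le\frac{(\alpha+\beta)^2}{4\alpha\beta}t$ for all $t>0$. Therefore
\[
\AD\le\av\A\le(\alpha+\beta)\one-\alpha\beta H^{-1}\le\frac{(\alpha+\beta)^2}{4\alpha\beta}H\le\frac{(\alpha+\beta)^2}{4\alpha\beta}\AN ,
\]
which gives $q\le(\beta-\alpha)^2/(\beta+\alpha)^2$.

\emph{Step 3: contraction.}
Since $I_\xi(A,h)$ is nondecreasing in $A$, so is $F$. Let $h$ minimize $I_\xi(A,\cdot)$. By \eqref{eq:int} and $\AN\ge(1-q)\AD\ge(1-q)F(A)$,
\[
O_A(h)+\bar h\cdot A\bar h\le q\,\xi\cdot F(A)\xi .
\]
For $t\ge1$ it follows that
\[
\xi\cdot F(tA)\xi\le I_\xi(tA,h)\le(1+q(t-1))\,\xi\cdot F(A)\xi .
\]
Lemma~\ref{lem:contr} and Steps 1--2 now prove (a) and (b).

\emph{Step 4: proof of (c).}
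If $G(A)\ge A$, then \eqref{eq:sub} and monotonicity give $A\le F^n(A)\to A_4$. So $A_4$ is the greatest $A\in\cP$ for which $Q\ge0$. The form $Q$ is linear in the pair $(\A,A)$ and nondecreasing in $\A$. The set of pairs with $Q\ge0$ is therefore convex, and stable under increasing $\A$. This gives concavity and monotonicity.

\emph{Step 5: proof of (d).}
By (a) it suffices to treat $\AD$ and $\AN$, for which the argument is classical. Let $\A^n$ be the sequence of fields, and let $v^n$ be the minimizers of either problem. Modulo rigid motions they are bounded in $H^1(D)^d$, so a subsequence converges weakly to an admissible $v$. They solve $\dv\A^n(\xi+e(v^n))=0$. By the theorem on convergence of arbitrary solutions (\cite[Section~12.2]{JKO}, \cite[Theorem~2.4]{ELSX}), the stresses converge weakly in $L^2(D)$ to $A^\star(\xi+e(v))$.

Test the Euler--Lagrange equation of $v^n$ with $v$ and pass to the limit. This gives $\av{e(v)\cdot A^\star(\xi+e(v))}=0$. Since $\av{e(v)}=0$, we get $e(v)=0$. The minimal energy equals $\xi\cdot\av{\A^n(\xi+e(v^n))}$, and therefore tends to $\xi\cdot A^\star\xi$. The limit does not depend on the subsequence.
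\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $A=a_1\Pi_1+a_2\Pi_2\in\cP$ and fix $i$. Write $\Av$ for the average over $\sigma\in\mathcal B_i$. Each such $\sigma$ satisfies $|\sigma|=1$ and $A\sigma=a_i\sigma$. For $\mathbf h=(h_\sigma)\in\cH^{\mathcal B_i}$ put $\ell=\ell(\mathbf h)=\Av(\sigma\cdot\bar h_\sigma)$. For $s\in\R$ put
\[
Q(s,\mathbf h)=\Av J_{s\sigma}(A,h_\sigma)-a_is^2
=\Av\big[W(s\sigma+h_\sigma)+O_A(h_\sigma)\big]+a_i\ell^2-a_i(s+\ell)^2 .
\]
The form $Q(0,\mathbf h)$ is coercive. So is $Q(-\ell,\mathbf h)$, because $\Av\av{|h_\sigma-\ell\sigma|^2}+\ell^2=\Av\av{|h_\sigma|^2}$. By Lemma~\ref{lem:change}, the $i$-th equation of \eqref{eq:iso} is equivalent to $a_i=f_i(A)$, where
\[
f_i(A)=\min_{\mathbf h}\Big\{\Av W((1-\ell)\sigma+h_\sigma)+\Av O_A(h_\sigma)+a_i\ell^2\Big\}.
\]

Let $A^\pm=a_1^\pm\Pi_1+a_2^\pm\Pi_2$ be as in the statement. Strains of functions in $H^1_0(D)^d$ give $f_i(A)\le\Av(\sigma\cdot\AD\sigma)\le a_i^+$. For any $\mathbf h$, the means $\eta_\sigma=(1-\ell)\sigma+\bar h_\sigma$ satisfy $\Av(\eta_\sigma\cdot\sigma)=1$. Hence
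\begin{equation}\label{eq:isolow}
\Av W((1-\ell)\sigma+h_\sigma)\ge\Av(\eta_\sigma\cdot A^-\eta_\sigma)\ge a_i^-\Av\big[(\eta_\sigma\cdot\sigma)^2\big]\ge a_i^- .
\end{equation}
So the nondecreasing map $\Psi=f_1\Pi_1+f_2\Pi_2$ takes values between $A^-$ and $A^+$.

Now take $A^-=\alpha\one$ and $A^+=\beta\one$. By \eqref{eq:isolow}, at the minimizer the first term in $f_i(A)$ is at least $(\alpha/\beta)f_i(A)$. The other two terms are linear in $A$. As in Step~3 above, Lemma~\ref{lem:contr} applies to $\Psi$ with $\theta=1-\alpha/\beta$.
\end{proof}

\section{Spherical samples}

By translation and scaling we may take $D=B$. For $k\ne0$ let $V_k=\{a\otimes k+k\otimes a:a\in\R^d\}$. (For conductivity, $V_k=\R k$.) A field $h\in L^2(\R^d,\cS)$ lies in $\cH$ exactly when $\hat h(k)\in V_k+iV_k$ for almost every $k$.

For $A\in\cP$ define the tensor $\Gamma_A(k)$ by
\[
\tau\cdot\Gamma_A(k)\tau=\max_{\xi\in V_k}\,(2\tau\cdot\xi-\xi\cdot A\xi).
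\]
It has range $V_k$, vanishes on $V_k^\perp$, and satisfies $\Gamma_A(k)A\xi=\xi$ for $\xi\in V_k$. It is smooth, even and homogeneous of degree zero in $k$. We also write $\Gamma_A$ for the corresponding Fourier multiplier. For $f\in L^2(\R^d,\cS)$, the field $\Gamma_Af$ is the unique element of $\cH$ with
\begin{equation}\label{eq:Gamma}
\int_{\R^d}h\cdot A\,\Gamma_Af=\int_{\R^d}h\cdot f\qquad(h\in\cH).
\end{equation}
Let $P=P(A)$ be the mean of $\Gamma_A(k)$ over the unit sphere. We have $|A|^{-1}\Gamma_\one(k)\le\Gamma_A(k)\le A^{-1}$, and the spaces $V_k$ span $\cS$. Hence
\begin{equation}\label{eq:P}
A\le P^{-1}\le C(d)\,|A|\,\one .
\end{equation}

We use Eshelby's uniformity property \cite{Eshelby}:
\begin{equation}\label{eq:Esh}
\Gamma_A(1_B\tau)=P\tau\quad\text{in }B\qquad(\tau\in\cS).
\end{equation}
Here is a proof for general $A$ and $d$, using a known cancellation for even kernels (see \cite{MOV}). The multiplier $\Gamma_A-P$ is principal-value convolution with $\Omega(x/|x|)|x|^{-d}$, where $\Omega$ is smooth, even and of mean zero \cite[Chapter~III, Theorem~6]{Stein}. Applied to $1_B$ at $x\in B$, it gives $\int_{S^{d-1}}\Omega(\omega)\log r(\omega)\,d\omega$. Here $r(\omega)$ is the distance from $x$ to $\partial B$ in direction $\omega$. The integral vanishes because $r(\omega)r(-\omega)=1-|x|^2$ does not depend on $\omega$.

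The next lemma says that, on average, the sample responds like a homogeneous ball of stiffness $F(A)$.

\begin{lemma}\label{lem:red}
Let $A\in\cP$, $X=F(A)-A$ and $T=P^{-1}+X$. Then $T\ge F(A)\ge\alpha\one$, and
\begin{equation}\label{eq:red}
G(A)=F(A)-XT^{-1}X,\qquad
\av{h^A_\sigma}=-T^{-1}X\sigma,\qquad
\av{\A(\sigma+h^A_\sigma)}=F(A)\av{\sigma+h^A_\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $T$ follows from \eqref{eq:P}. For $\eta\in\cS$ let $g_\eta=\Gamma_A(1_BP^{-1}\eta)$. By \eqref{eq:Esh}, $g_\eta=\eta$ in $B$. By \eqref{eq:Gamma},
\[
\frac1{|B|}\int_{\R^d\setminus B}h\cdot Ag_\eta=\bar h\cdot(P^{-1}-A)\eta\qquad(h\in\cH).
\]
Every $h\in\cH$ is uniquely of the form $h_0+g_\eta$ with $\bar h_0=0$, namely with $\eta=\bar h$. The last identity gives $O_A(h)=O_A(h_0)+\eta\cdot(P^{-1}-A)\eta$. Therefore
\begin{align*}
I_\xi(A,h)&=I_\xi(A,h_0)+\eta\cdot P^{-1}\eta,\\
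J_\sigma(A,h)&=I_{\sigma+\eta}(A,h_0)+\eta\cdot(P^{-1}-A)\eta-2A\sigma\cdot\eta .
\end{align*}
By the first line, the minimum in \eqref{eq:F} is attained at a field with mean zero. Minimizing the second line over $h_0$ thus gives
\[
\sigma\cdot F(A)\sigma+2\eta\cdot X\sigma+\eta\cdot T\eta .
\]
Minimizing over $\eta$ proves the first two formulas in \eqref{eq:red}.

Write $h^A_\sigma=h_0+g_\eta$. The function $\xi\mapsto I_\xi(A,h_0)-\xi\cdot F(A)\xi$ is nonnegative and vanishes at $\xi=\sigma+\eta$. Its gradient vanishes there, which is the third formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
(a) This follows from Lemma~\ref{lem:red}, since $\one-T^{-1}X=T^{-1}P^{-1}$ is invertible.

(b) Each function $A\mapsto\sigma\cdot G(A)\sigma$ is a minimum of affine functions, so it is concave. Suppose that equality holds in the concavity inequality for $\cE$ at $tA+(1-t)A'$, with $0<t<1$. Then it holds for each $\sigma^{ij}$. The minimizer at the intermediate point must then minimize both $J_{\sigma^{ij}}(A,\cdot)$ and $J_{\sigma^{ij}}(A',\cdot)$. By linearity, $h^A_\sigma=h^{A'}_\sigma=:h_\sigma$ for all $\sigma$. By (a), $F(A)=F(A')=:F_0$. We must show that $A=A'$.

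By \eqref{eq:Gamma}, the Euler--Lagrange equations read
\[
h_\sigma=-\Gamma_Af=-\Gamma_{A'}f',\qquad f=1_B(\A-A)(\sigma+h_\sigma),\quad f'=1_B(\A-A')(\sigma+h_\sigma).
\]
The Fourier transforms of $f$ and $f'$ are continuous. So $\Gamma_A(k)\hat f(k)=\Gamma_{A'}(k)\hat f'(k)$ for every $k\ne0$. Let $k$ tend to $0$ along a ray. By (a), $\av f=(F_0-A)\xi$ and $\av{f'}=(F_0-A')\xi$, where $\xi=\av{\sigma+h_\sigma}$ ranges over all of $\cS$. Hence
\begin{equation}\label{eq:far}
\Gamma_A(k)(F_0-A)=\Gamma_{A'}(k)(F_0-A')\qquad(k\ne0).
\end{equation}
For $\xi\in V_k$ we have $\Gamma_A(k)A\xi=\xi=\Gamma_{A'}(k)A'\xi$. So \eqref{eq:far} shows that $\Gamma_A(k)$ and $\Gamma_{A'}(k)$ agree on $F_0V_k$. Both vanish on $V_k^\perp$. Since $F_0$ is positive definite, $\cS=F_0V_k\oplus V_k^\perp$. Thus $\Gamma_A(k)=\Gamma_{A'}(k)$, and \eqref{eq:far} becomes $\Gamma_A(k)(A-A')=0$. Averaging over the sphere gives $P(A)\,(A-A')=0$, so $A=A'$.

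(c) Apply Lemma~\ref{lem:red} with $A=A_1$, and put $s=d_T(A_1,A_4)$. By \eqref{eq:P}, $\alpha\one\le T\le C\one$. The contraction property and \eqref{eq:equiv} give
\begin{equation}\label{eq:s}
(1-q)s\le d_T(A_1,F(A_1))\le|X|/\alpha,\qquad |F(A_1)-A_4|\le\beta qs .
\end{equation}
Here $1-q\ge4\alpha\beta/(\alpha+\beta)^2$, so $s\le C|X|$. Since $A_4\in\cM$, we have $\cE(A_1)\ge\cE(A_4)$. Using $G(A_4)=A_4$ and \eqref{eq:red}, we obtain
\[
c|X|^2\le\sum_{i\le j}X\sigma^{ij}\cdot T^{-1}X\sigma^{ij}
\le\sum_{i\le j}\sigma^{ij}\cdot(F(A_1)-A_4)\sigma^{ij}\le Cq|X| .
\]
Hence $|X|\le Cq$, and \eqref{eq:s} yields
\begin{equation}\label{eq:second}
|A_1-A_4|\le Cq,\qquad|F(A_1)-A_4|\le Cq^2 .
\end{equation}
Finally, \eqref{eq:red} gives
\begin{equation}\label{eq:A23}
A_2=F(A_1)-F(A_1)T^{-1}X,\qquad A_3=F(A_1)-XT^{-1}X,
\end{equation}
and the bounds for $A_2$ and $A_3$ follow.
\end{proof}

\begin{remark}
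For a random field, $F(A)$ and $G(A)$ are measurable because $\cH$ is separable, and they are continuous in $A$. Hence the limit $A_4$ of the iteration and the unique maximizer $A_1$ are random variables. The same holds for $A_2$, $A_3$ and $\Ai$.
\end{remark}

\section{Convergence rates}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By \eqref{eq:transfer} and $q\le2\varepsilon/\alpha$, it suffices to estimate $\AD^R-A^\star$ and $\AN^R-A^\star$. We do so by the standard boundary cutoff argument. We work on $D_R=RD$, and means are taken over $D_R$.

Fix a unit $\xi\in\cS$, and write $\phi,\Sigma,m$ for $\phi_\xi,\Sigma_\xi,m(R)$. Let $\chi(x)=\min\{1,\operatorname{dist}(x,\R^d\setminus D_R)/m\}$ and $L=\{x\in D_R:\chi(x)<1\}$. Put
\[
v=\chi\phi\in H^1_0(D_R)^d,\qquad
\rho=\Big\langle1_L\Big(1+|\nabla\phi|^2+\frac{|\phi|^2+|\Sigma|^2}{m^2}\Big)\Big\rangle .
\]
The unit neighbourhood of $L$ has volume at most $CmR^{d-1}$ and lies in $\{|y|\le2R\}$. Integrating \eqref{H} over $y$ in this neighbourhood and using Minkowski's inequality, we get
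\begin{equation}\label{eq:rho}
\|\rho\|_{L^p(\mathbb P)}\le Cm/R .
\end{equation}

By \eqref{eq:corr},
\[
\A(\xi+e(v))=A^\star\xi+\dv(\chi\Sigma)+r,\qquad
r=(1-\chi)\dv\Sigma-\Sigma\nabla\chi-\A e((1-\chi)\phi).
\]
In $D_R$, the field $r$ vanishes almost everywhere outside $L$. Since $|\dv\Sigma|\le C(1+|\nabla\phi|)$, we have $\av{|r|^2}\le C\rho$. Also $\av{1_L|\xi+\nabla v|^2}\le C\rho$.

The field $\chi\Sigma$ lies in $H^1_0(D_R)$ and is skew in its last two indices. So $\dv(\chi\Sigma)$ is orthogonal to all gradients on $D_R$. Thus
\begin{equation}\label{eq:res}
\av{e(u)\cdot\A(\xi+e(v))}=A^\star\xi\cdot\av{e(u)}+\av{\nabla u\cdot r}\qquad(u\in H^1(D_R)^d).
\end{equation}
Taking $u(x)=\xi x+v(x)$ gives $|W(\xi+e(v))-\xi\cdot A^\star\xi|\le C\rho$.

Every competitor in the Neumann problem is $v+u$ with $\av{e(u)}=0$. After subtracting a rigid motion from $u$, Korn's inequality gives $\av{|\nabla u|^2}\le C\av{|e(u)|^2}$. By scaling, the constant does not depend on $R$. So \eqref{eq:res} and Young's inequality give
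\[
W(\xi+e(v)+e(u))\ge W(\xi+e(v))+2\av{\nabla u\cdot r}+\alpha\av{|e(u)|^2}\ge W(\xi+e(v))-C\rho .
\]
Altogether,
\[
\xi\cdot A^\star\xi-C\rho\le\xi\cdot\AN^R\xi\le\xi\cdot\AD^R\xi\le\xi\cdot A^\star\xi+C\rho .
\]
By polarization, finitely many $\xi$ control the norm of a tensor. The result follows from \eqref{eq:rho}.
\end{proof}

\section{Sharpness}

We prove Theorem~\ref{thm:sharp}. We work on $B_R=RB$, and means are taken over $B_R$. Constants may depend on the field, but not on $R$.

\begin{proof}[Proof of (a)]
The corrector in direction $\xi$ vanishes, so $A^\star\xi=\EE[\A\xi]$. The field $\tau=\A\xi-A^\star\xi$ is bounded, continuous, stationary, divergence free and of mean zero. It is not zero, so there is a unit vector $n$ with $\mathbb P(\tau(0)n\ne0)>0$.

Let $Z=\{x:x\cdot n<0\}$. For $\varphi\in C_c^\infty(B)^d$ we have $\int_Z\tau\cdot e(\varphi)=\int_{\partial Z}\varphi\cdot\tau n$. If this vanished almost surely for each $\varphi$ in a countable dense set, then $\tau(0)n$ would vanish almost surely. So we can fix $\varphi$ with
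\[
2c_0:=\EE\Big|\int_Z\tau\cdot e(\varphi)\Big|>0 .
\]
Let $z\in\partial B_R$. If $R$ is large and $z/R$ is close to $n$, the sets $(B_R-z)\cap B$ and $Z\cap B$ differ by a set of small measure. By stationarity and boundedness of $\tau$,
\[
\theta_z:=\int_{B_R}\tau(x)\cdot e(\varphi)(x-z)\,dx\qquad\text{satisfies}\qquad\EE|\theta_z|\ge c_0
\]
for all large $R$ and all $z/R$ in a fixed neighbourhood of $n$. Choose $N\ge cR^{d-1}$ such points $z_j$ at mutual distances at least $2$. For $t>0$ put
\[
h=-t\sum_j\operatorname{sign}(\theta_{z_j})\,e(\varphi)(\cdot-z_j)\in\cH .
\]
Then $\|h\|_{L^2}^2\le Ct^2N$ and $|\bar h|\le CtN/|B_R|$. For every $A\in\cM$, expanding $I_\xi(A,h)$ and using \eqref{eq:var} gives
\begin{align*}
\xi\cdot F(A)\xi
&\le\xi\cdot\av\A\xi+2\av{\tau\cdot(h-\bar h)}+\frac{\beta}{|B_R|}\|h\|_{L^2}^2\\
&\le\xi\cdot\av\A\xi-\frac t{|B_R|}\Big(2\sum_j|\theta_{z_j}|-CN|\bar\tau|-CNt\Big).
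\end{align*}
The last expression does not depend on $A$. Since $A_4^R=F(A_4^R)$ and $A_3^R\le F(A_1^R)$, it bounds $\xi\cdot A_i^R\xi$ for $i=3,4$. Taking expectations,
\[
\xi\cdot(A^\star-\EE A_i^R)\xi\ge\frac{tN}{|B_R|}\big(2c_0-C\,\EE|\bar\tau|-Ct\big).
\]
By the ergodic theorem, $\EE|\bar\tau|\to0$. A small fixed $t$ gives the claim.
\end{proof}

\paragraph{Fields satisfying the hypotheses of (a).}
After multiplying all tensors by a constant, we may assume from now on that $\alpha<1<\beta$. Let $\psi$ be a smooth, nonconstant, stationary ergodic scalar field with bounded derivatives. Fix a unit $\xi\in\cS$ and put
\[
\tau=\gamma(\nabla^2\psi-\Delta\psi\,\Id),\qquad
\A=\one+\tau\otimes\xi+\xi\otimes\tau-(\tau\cdot\xi)\,\xi\otimes\xi .
\]
For small $\gamma>0$, $\A$ takes values in $\cM$. The field $\A\xi=\xi+\tau$ is divergence free and nonconstant. One may take $\psi$ with finite range of dependence.

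One may also take a periodic $\psi$ with a uniformly distributed shift. Then $R|A_i^R-A^\star|$ is bounded uniformly in the shift, by Theorem~\ref{thm:rate}. Part (a) and the reverse Fatou lemma give a shift with $\limsup_R R|A_i^R-A^\star|>0$. This proves the last assertion of Theorem~\ref{thm:sharp} for $i=3,4$. For $i=1,2$ it follows from (b).

\begin{proof}[Proof of (b)]
\emph{Step 1: the field.}
We use a medium with constant shear modulus, a case known since Hill \cite{Hill} to be explicitly solvable. For small $\gamma>0$ let
\[
\A(x)\sigma=\sigma+\lambda(x)(\tr\sigma)\Id,\qquad\frac1{1+\lambda(x)}=1+\gamma\sin x_1 .
\]
Wherever a scalar function $u$ satisfies $\Delta u=\gamma(\tr\sigma)\sin x_1$, we have $\lambda(\tr\sigma+\Delta u)=-\Delta u$. Hence
\begin{equation}\label{eq:Hill}
\A(\sigma+\nabla^2u)=\sigma+\nabla^2u-\Delta u\,\Id .
\end{equation}
The right-hand side is divergence free for any $u$. The periodic choice $u=-\gamma(\tr\sigma)\sin x_1$ shows that $A^\star=\one$.

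Let $\Phi$ be the fundamental solution of $\Delta$, and let $U=\Phi*(1_{B_R}\sin x_1)$. Then $\nabla^2U\in\cH$, and $\Delta U=0$ outside $B_R$. By \eqref{eq:Hill}, the embedded corrector for the exterior tensor $\one$ has strain $h^\one_\sigma=\gamma(\tr\sigma)\nabla^2U$. This field is odd, so $\av{h^\one_\sigma}=0$ for all $\sigma$. By \eqref{eq:red}, $F(\one)=\one$. Thus $A_4^R=\one=A^\star$ for every $R$.

\emph{Step 2: the exterior energy.}
We claim that, for large $R$,
\begin{equation}\label{eq:ext}
\int_{\R^d\setminus B_R}|\nabla^2U|^2\ge cR^{d-1}.
\end{equation}
The restriction of $U$ to the annulus $B_{2R}\setminus B_R$ has an extension $\widetilde U\in H^2(B_{2R})$ with
\[
\|\nabla^2\widetilde U\|_{L^2(B_R)}\le C\|\nabla^2U\|_{L^2(B_{2R}\setminus B_R)}.
\]
For $R=1$, this follows from the Sobolev extension theorem and Poincar\'e's inequality modulo affine functions. The general case follows by scaling. Since $U-\widetilde U\in H^2_0(B_R)$, every harmonic $\zeta\in L^2(B_R)$ satisfies
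\begin{equation}\label{eq:dual}
\Big|\int_{B_R}\zeta\sin x_1\Big|=\Big|\int_{B_R}\zeta\,\Delta\widetilde U\Big|\le C\|\zeta\|_{L^2(B_R)}\|\nabla^2U\|_{L^2(\R^d\setminus B_R)} .
\end{equation}

Let $\zeta_0(x)=\partial_1^3\Phi(x-e_2)$. The Fourier transform of $\partial_1^3\Phi$ in the variables other than $x_2$ is $-(ik_1)^3e^{-|k'||x_2|}/(2|k'|)$. Therefore
\[
\int_{\{x_2<0\}}\zeta_0\sin x_1=-\frac12\int_{-\infty}^0e^{x_2-1}\,dx_2=-\frac1{2e}.
\]
Fix a small $\delta>0$. Consider the points $z\in\partial B_R$ with $|z/R-e_2|\le\delta$ whose coordinates other than the second lie in $2\pi\mathbb Z$. For large $R$ their number $N$ is at least $cR^{d-1}$, and their mutual distances are at least $2\pi$.

For each such $z$, the pole $z+e_2$ is at distance at least $1/2$ from $B_R$. So $\zeta_0(\cdot-z)$ is harmonic in $B_R$, and is bounded there by $C(1+|x-z|)^{-d-1}$. By dominated convergence, for $\delta$ small and $R$ large,
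\[
\int_{B_R}\zeta_0(x-z)\sin x_1\,dx=\int_{B_R-z}\zeta_0\sin x_1\le-\frac1{4e}.
\]
The sum $\zeta=\sum_z\zeta_0(\cdot-z)$ satisfies $\|\zeta\|_{L^\infty(B_R)}\le C$ and $\|\zeta\|_{L^1(B_R)}\le CN$. Hence $\|\zeta\|_{L^2(B_R)}\le C\sqrt N$. Inserting $\zeta$ in \eqref{eq:dual} proves \eqref{eq:ext}.

\emph{Step 3: conclusion.}
By the Lax--Milgram estimate, the map $A\mapsto|B_R|^{-1/2}h^A_\sigma\in L^2$ is bounded and Lipschitz on $\cM$, uniformly in $R$. By the envelope theorem,
\[
\Lambda(A):=\frac d{dt}\Big|_{t=0}\cE(A+t\one)=\sum_{i\le j}\Big(O_\one(h^A_{\sigma^{ij}})-2\sigma^{ij}\cdot\av{h^A_{\sigma^{ij}}}\Big).
\]
So $\Lambda$ is Lipschitz on $\cM$, uniformly in $R$. Steps 1 and 2 give $\Lambda(\one)\ge c/R$.

By Theorem~\ref{thm:rate}, $A_1^R$ tends to $\one$, which is an interior point of $\cM$. So $\Lambda(A_1^R)=0$ for large $R$, and therefore $|A_1^R-\one|\ge c/R$.

By \eqref{eq:second} and Theorem~\ref{thm:rate}, $|F(A_1^R)-\one|\le C/R^2$. Thus $X=F(A_1^R)-A_1^R$ has norm at least $c/R$. The inverse of $F(A_1^R)T^{-1}$ is uniformly bounded. So \eqref{eq:A23} gives $|A_2^R-\one|\ge c/R$ for large $R$.
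\end{proof}

\begin{thebibliography}{99}

\bibitem{Avellaneda} M.~Avellaneda, Iterated homogenization, differential effective medium theory and applications, \emph{Comm. Pure Appl. Math.} 40 (1987), 527--554.

\bibitem{Bornert} M.~Bornert, A generalized pattern-based self-consistent scheme, \emph{Comput. Mater. Sci.} 5 (1996), 17--31.

\bibitem{BP} A.~Bourgeat and A.~Piatnitski, Approximations of effective coefficients in stochastic homogenization, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004), 153--165.

\bibitem{BSD} S.~Brisard, K.~Sab and L.~Dormieux, New boundary conditions for the computation of the apparent stiffness of statistical volume elements, \emph{J. Mech. Phys. Solids} 61 (2013), 2638--2658.

\bibitem{CELS} E.~Canc\`es, V.~Ehrlacher, F.~Legoll and B.~Stamm, An embedded corrector problem to approximate the homogenized coefficients of an elliptic equation, \emph{C. R. Math.} 353 (2015); arXiv:1412.6347.

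\bibitem{CELSX1} E.~Canc\`es, V.~Ehrlacher, F.~Legoll, B.~Stamm and S.~Xiang, An embedded corrector problem for homogenization. Part I: Theory, \emph{Multiscale Model. Simul.} 18 (2020); arXiv:1807.05131.

\bibitem{CELSX2} E.~Canc\`es, V.~Ehrlacher, F.~Legoll, B.~Stamm and S.~Xiang, An embedded corrector problem for homogenization. Part II: Algorithms and discretization, \emph{J. Comput. Phys.} 407 (2020); arXiv:1810.09885.

\bibitem{DHS} W.-P.~D\"ull, B.~Hilder and G.~Schneider, Analysis of the embedded cell method in 2D for the numerical homogenization of metal-ceramic composite materials, \emph{J. Appl. Anal.} (2024), doi:10.1515/jaa-2023-0124.

\bibitem{ELSX} V.~Ehrlacher, F.~Legoll, B.~Stamm and S.~Xiang, Embedded corrector problems for homogenization in linear elasticity, arXiv:2307.03537 (2023).

\bibitem{Eshelby} J.~D.~Eshelby, The determination of the elastic field of an ellipsoidal inclusion, and related problems, \emph{Proc. Roy. Soc. London A} 241 (1957), 376--396.

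\bibitem{GNO} A.~Gloria, S.~Neukamm and F.~Otto, Quantitative estimates in stochastic homogenization for correlated coefficient fields, \emph{Anal. PDE} 14 (2021); theorem numbers as in arXiv:1910.05530.

\bibitem{Hill} R.~Hill, Elastic properties of reinforced solids: some theoretical principles, \emph{J. Mech. Phys. Solids} 11 (1963), 357--372.

\bibitem{Huet} C.~Huet, Application of variational concepts to size effects in elastic heterogeneous bodies, \emph{J. Mech. Phys. Solids} 38 (1990), 813--841.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{MOV} J.~Mateu, J.~Orobitg and J.~Verdera, Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings, \emph{J. Math. Pures Appl.} 91 (2009), 402--431.

\bibitem{Milton} G.~W.~Milton, The coherent potential approximation is a realizable effective medium scheme, \emph{Comm. Math. Phys.} 99 (1985), 463--500.

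\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Thompson} A.~C.~Thompson, On certain contraction mappings in a partially ordered vector space, \emph{Proc. Amer. Math. Soc.} 14 (1963), 438--443.

\end{thebibliography}
\end{document}
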